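\documentclass[twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ER}{Erd\H{o}s-R\'{e}nyi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A rigorous phase diagram for unstable supercritical percolation transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Percolation processes that suppress the largest component can create several giant components at once. In the generalized Bohman-Frieze-Wormald model a fraction $\alpha$ of the sampled edges must be accepted, and simulations indicate that for some $\alpha$ the giants merge in a second discontinuous transition. Here we prove that this happens. We show that the distribution of logarithmic component sizes modulo one is asymptotically conserved as the threshold is approached. It determines the number and sizes of the giants through a Huffman tree, and it yields criteria for their stability. Along system sizes $N$ for which $\log_2N$ converges modulo one, there is an interval of $\alpha$ in which the largest jump of the order parameter lies strictly above the threshold, and stable and unstable regimes alternate infinitely often. For small $\alpha$ there is at most one supercritical merging transition, and it requires the sum of squared giant sizes to match $\alpha$ within $e^{-(2+o(1))/\alpha}$. As $\alpha\to1$ the mass that condenses at the threshold is $(1-\alpha)^{1/3+o(1)}$.
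\end{abstract}

\maketitle

\section{Introduction}

Percolation describes how large-scale connectivity arises from local links, and it is a basic model of gelation, transport and spreading~\cite{Stauffer}. In the \ER\ (ER) process a single giant component emerges continuously at link density $1/2$~\cite{ER,Bollobas}. Choosing among a fixed number of candidate edges can make the transition very abrupt~\cite{Achlioptas}. Its onset remains continuous~\cite{RW}, although jumps can occur later~\cite{Nagler,RWPRE}. Rules that use global information can be discontinuous at the onset itself~\cite{PSST,Review}.

Bohman, Frieze and Wormald (BFW) delayed the giant by imposing a slowly rising cap on the component size, and they analyzed finitely many values of the cap with differential equations~\cite{BFW}. Chen and D'Souza made the asymptotic fraction $\alpha$ of accepted edges a parameter. They found numerically that several giants appear discontinuously, and they traced their persistence to edges that fall inside a giant~\cite{CD}. Later work identified growth by overtaking~\cite{CZD} and a cascade of microscopic transitions~\cite{Micro}. Zhang \emph{et al.} argued heuristically that the two smallest giants merge first, that merging stops once the sum of squared sizes exceeds $\alpha$, and that the total mass of the giants is close to its ER value~\cite{Zhang}.

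The closest earlier work is that of Chen, Cheng, Zheng, Chung, D'Souza and Nagler~\cite{Source}. Their simulations revealed \emph{unstable} ranges of $\alpha$, where two giants merge above the percolation threshold $p_c$ and the largest jump of the order parameter does not mark $p_c$. They located four such ranges and inferred an infinite hierarchy of stable and unstable regimes. To our knowledge the published evidence for this phase diagram has remained numerical.

In this paper we derive the phase diagram from the dynamics. We express the sizes of the giants through a single measure on the circle, obtain the boundary at which their number changes, and give criteria for stability and instability. We then prove that supercritical discontinuous transitions exist, that they can carry the largest jump, and that the hierarchy is infinite. We also determine how the diagram behaves as $\alpha\to0$ and $\alpha\to1$. The formula for the sizes accounts for published simulation data without a fitted parameter.

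\section{Bohman-Frieze-Wormald Model}

The process starts from $N$ isolated nodes and a cap $k=2$. A random edge is \emph{admissible} if adding it leaves every component of size at most $k$. Admissible edges are accepted. Other edges are rejected as long as the accepted fraction stays at least
\[
g(k)=\alpha+(2k)^{-1/2},\qquad 0<\alpha<1,
\]
and otherwise the cap rises. Appendix~\ref{app:alg} gives the exact rule. After $u$ sampled edges, $t_u$ is the number accepted, $k_u$ is the cap, $p=t_u/N$ is the link density, and $C_i$ is the fraction of nodes in the $i$th largest component.

We let $N\to\infty$ with $\log_2N\to\theta$ modulo one, for example along $N=2^n$. ``Whp'' means with probability tending to one. The letters $c$ and $C$ denote positive constants that may change from line to line.

The sizes of the giants will be read off from a finite measure $\mu$ on $\mathbb R/\mathbb Z$, which we call the \emph{profile}. Let $m>0$ be its total mass, and set
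\begin{gather}
Z(s)=\int\sum_{l\in\mathbb Z}\frac{\mathbf 1[2^{\phi-\theta+l}>s]}{2^{\phi-\theta+l}}\,\mu(d\phi),\nonumber\\
y(z)=\inf\{s:Z(s)\le z\},\quad x_n=\int_n^{n+1}y(z)\,dz. \label{eq:x}
\end{gather}
Since $Z(s/2)=2Z(s)$, the nonincreasing function $y$ satisfies $y(2z)=y(z)/2$, and its integral over any $[z,2z]$ is $m$. Hence
\begin{equation}
x_1=m,\quad x_n=x_{2n}+x_{2n+1},\quad x_{2n-1}\ge x_n/2. \label{eq:tree}
\end{equation}
Weak convergence of $\mu$ gives convergence of $y$ almost everywhere, so each $x_n$ is continuous in $\mu$.

We call the list $x_j\ge\dots\ge x_{2j-1}$ \emph{level $j$}. It has $j$ entries with sum $m$. It arises from level $j+1$ by merging the two smallest entries, as in Huffman's algorithm~\cite{Huffman}. There is a \emph{tie at level $j$} if $x_{j-1}=x_j$, where $x_0=\infty$. A tie requires an atom of $\mu$ and is impossible for $j\le2$.

Write $\eps=1-m$ for the remaining mass, the \emph{dust}, and define
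\begin{equation}
\begin{gathered}
q_j=\sum_{n=j}^{2j-1}x_n^2,\qquad a_j=q_j+1-m^2,\\
b_j=q_j+2\eps x_j+\eps^2.
\end{gathered}
\end{equation}
At level $j$, an edge falls inside a giant with probability $q_j$, and it avoids joining two different giants with probability $a_j$. The sequence $a_j$ decreases strictly from $1$ to $1-m^2$.

\begin{theorem}\label{t:main}
For each $\alpha\in(0,1)$ there are a threshold $p_c\in(0,1)$ and a profile $\mu_\alpha$, both continuous in $\alpha$, with $\sqrt{1-\alpha}\le m<1$ and the following properties. For fixed $p<p_c$ all components have bounded size whp. If $a_{j+1}<\alpha<a_j$ and there is no tie at level $j$, then whp:

(i) At density $p_c+o(1)$ exactly $j$ giants are born, with sizes $x_j,\dots,x_{2j-1}$ up to $o(1)$. The macroscopic jumps of $C_1$ up to this point are the nonzero differences $x_n-x_{n+1}$, $n\ge j$. The giants stay distinct over a range of $p$ of positive length.

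(ii) If $\alpha<q_j$, they never merge and $C_1$ remains $x_j+o(1)$. The largest jump is then at $p_c$.

(iii) If $\alpha>b_j$, two of them merge by density $p_c+\alpha(1-p_c)/(\alpha-b_j)+o(1)$.
\end{theorem}

The next result shows that the unstable case occurs.

\begin{theorem}\label{t:unstable}
Fix $\theta$ and $j\ge2$. The equation $a_j=\alpha$ has a smallest root $\alpha^*\in(1/j,1)$. Suppose there is no tie at level $j$ at $\alpha^*$, which is automatic for $j=2$. For every $\alpha<\alpha^*$ close enough to $\alpha^*$, whp exactly $j$ giants are born at $p_c$, and two of them merge at a density $p^*$ with
\[
c(\alpha)\le p^*-p_c\le C\,(a_j-\alpha).
\]
There $C_1$ jumps by at least $(x_{j-1}-x_j)/2$. For $j=2$ this exceeds all earlier jumps, so the largest jump is supercritical.
\end{theorem}

The last result needs no hypothesis on ties.

\begin{theorem}\label{t:limits}
(i) As $\alpha\to0$, $\eps=e^{-(2+o(1))/\alpha}$. As $\alpha\to1$, $m=(1-\alpha)^{1/3+o(1)}$.

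(ii) Let $\alpha$ be small. Whp the giants born at $p_c$ can merge above $p_c$ only if $0\le\alpha-q_j\le2\eps$ for some $j$. In any bounded range of $p$, all such mergers occur at a single density, up to $o(1)$.

(iii) For every $\theta$ and every large $j$, the range $0.9/j<\alpha<1.2/j$ contains two open intervals. In one, the giants are stable whp. In the other, two giants merge strictly above $p_c$ with probability bounded away from zero.
\end{theorem}

In Secs.~\ref{s:sub} and \ref{s:crit} the parameter may depend on $N$, provided it converges to $\alpha$. We use this freedom to prove continuity.

\section{Subcritical evolution}\label{s:sub}

\subsection*{Growth of the cap}

Induction on $u$ gives
\begin{equation}
t_u\ge\min\{1,g(k_u)\}\,u\ge\alpha u. \label{eq:floor}
\end{equation}
Let $U_k$ be the first step at which the cap exceeds $k$. At that step $t_{U_k-1}<g(k)U_k$. If $g(k)\le1$, Eq.~\eqref{eq:floor} therefore gives $|t_{U_k}-g(k)U_k|\le1$. For $k'>k$ it follows that
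\begin{align}
U_{k'}-U_k&\ge[g(k)-g(k')]\,U_k-2,\label{eq:clock}\\
t_{U_{k'}}-t_{U_k}&\le g(k')\,(U_{k'}-U_k)+2.\label{eq:starve}
\end{align}
Once $U_k\ge cN$, raising the cap by a factor $1+\eta\le2$ takes at least $c\eta Nk^{-1/2}-2$ steps. In particular a macroscopic rise takes at least $cN^{1/2}$ steps (compare Ref.~\cite{CD}).

\subsection*{Finite stages}

Put $\tau=u/N$, and call the period with cap $k$ \emph{stage $k$}. In this stage the fractions of nodes in components of size $s\le k$ have increments $O(1/N)$ and polynomial drift. By the differential equation method~\cite{Wormald,BFW}, they converge uniformly in probability to the solution of
\begin{equation}
\dot\rho_s=s\sum_{d=1}^{s-1}\rho_d\rho_{s-d}-2s\rho_s\sum_{d\le k-s}\rho_d, \label{eq:ode}
\end{equation}
started from $\rho_1(0)=1$. The link density is $p=1-\sum_s\rho_s/s$, and $\dot p=1-r$, where $r=\sum_{s+d>k}\rho_s\rho_d$ is the rejection rate. Within a stage $r$ is nondecreasing, because components only grow~\cite{CD}.

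Stages with $g(k)\ge1$ last $o(N)$ steps, and for them we set $\tau_k=0$. In every other stage, $p-g(k)\tau$ is concave, positive just after the start, and eventually negative. It has a unique transversal zero $\tau_k>0$, and $U_k/N\to\tau_k$. The first such stage cannot end prematurely: a rejected edge must touch an earlier edge, so for small $c$ the accepted fraction whp permits every rejection in the first $cN$ steps. Each $\tau_k$ is continuous in $\alpha$, and when $\tau_k>0$,
\begin{equation}
p(\tau_k)=g(k)\tau_k,\qquad r(\tau_k)\ge1-g(k). \label{eq:end}
\end{equation}

Define $\tau_c=\lim\tau_k\le1/\alpha$ and $p_c=\alpha\tau_c$. Below $p_c$ the cap is bounded whp. Since $|\dot\rho_s|\le2s$, the limits $\rho_s(\tau_c)$ exist, and we set
\[
\eps=1-m=\sum_s\rho_s(\tau_c)\ge e^{-2\tau_c}.
\]
The bound counts nodes that no sampled edge has touched. These nodes also give $p_c<1$.

One step removes at most $2L$ nodes from components of size at most $L$. This gives the following property.

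\smallskip\noindent
(D) For every $\xi>0$ there are $L$ and $\Delta>0$ such that whp at least $(\eps-\xi)N$ nodes lie in components of size at most $L$ until step $(\tau_c+\Delta)N$.
\smallskip

Property (D) uses Eq.~\eqref{eq:ode} only up to a fixed stage. The same count therefore holds for all nearby values of $\alpha$.

\begin{lemma}\label{l:mass}
We have $m^2\ge1-\alpha$. Moreover, $\sum_{s>k/2}\rho_s(\tau)\to m$ along some sequence of times $\tau\uparrow\tau_c$ interior to stages, where $k$ is the cap at time $\tau$.
\end{lemma}

\begin{proof}
Let $B_R(k)=\sum_{s>k-R}\rho_s(\tau_k)$. The components counted here were created after $\tau_{k-R}$, so $B_R(k)\le k(\tau_k-\tau_{k-R})$. These time differences are summable, hence $\liminf_kB_R(k)=0$. By Eq.~\eqref{eq:end},
\[
1-g(k)\le\Big(\sum_{s>R}\rho_s(\tau_k)\Big)^2+2B_R(k).
\]
Letting $k\to\infty$ along a subsequence, and then $R\to\infty$, proves the first claim.

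Let $Y_L=\sum_{L\le s\le k/2}\rho_s$. Components in this range merge with each other at rate $Y_L^2$. At most $N/L$ mergers ever join two components of size at least $L$, so
\begin{equation}
\int_0^{\tau_c}Y_L^2\,d\tau\le1/L. \label{eq:Y}
\end{equation}
For fixed $A$ and large $L$, some interior time $\tau\in[\tau_c-A/L,\tau_c)$ thus has $Y_L^2\le2/A$. Since $\dot\rho_s\ge-2s\rho_s$,
\[
\sum_{s<L}\rho_s(\tau)\le\sum_{s<L}\rho_s(\tau_c)\,e^{2As/L}.
\]
The right side tends to $\eps$ as $L\to\infty$ by dominated convergence. Letting $A\to\infty$ gives the lower bound $m$. The upper bound follows from $\rho_s(\tau)\to\rho_s(\tau_c)$.
\end{proof}

\subsection*{Conservation of the profile}

To follow the process beyond bounded caps we use a variant of a merging argument of Riordan and Warnke~\cite{RW}.

\begin{lemma}\label{l:sweep}
At a stopping time with cap at least $k$, mark the nodes in components of size at least $L$. Let $W_n$ count the marked nodes in components of size at most $k/2$ after $n$ more steps. Then
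\[
\mathbb E\,W_n/N\le k/N+(N/Ln)^{1/2}.
\]
\end{lemma}

\begin{proof}
Step $i+1$ merges two components containing marked nodes with probability at least $(W_i-k/2)_+^2/N^2$. There are at most $N/L$ such mergers, and $W_i$ is nonincreasing. Hence $n\,\mathbb E(W_n-k/2)_+^2\le N^3/L$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

The \emph{phase} of a node is $\log_2$ of its component size, modulo one. Merging two equal components leaves it unchanged. The next lemma shows that most mergers of large components are nearly of this kind.

\begin{lemma}\label{l:phase}
Let the cap be $K$, with $g(K)\le1$, at a step $T\ge c_0N$. Let $V$ be the set of nodes then in components larger than $K/2$. Let $K'>K$, and suppose $\eta=K^{-1/10}+(K'/N)^{1/2}$ is small. There is a random set $V'\subset V$ with $\mathbb E|V\setminus V'|\le C\eta N$ such that for $T\le u\le U_{K'}$:

(a) every node of $V'$ lies in a component of size at least $k_u/4$;

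(b) the distances traveled by the phases of the nodes of $V'$ sum to at most $C(\eta N+J_u)$, where $J_u$ counts the nodes outside $V'$ in components that meet $V'$.

\noindent The constant $C$ depends only on $c_0$.
\end{lemma}

\begin{proof}
Set $K_0=K$ and $K_{i+1}=K_i+\lceil\eta_iK_i\rceil$, where $\eta_i=K_i^{-1/10}+(K_i/N)^{1/2}$. Epoch $i$ runs from $U_{K_i}$ to $U_{K_{i+1}}$. By Eq.~\eqref{eq:clock} it lasts at least $c\eta_iNK_i^{-1/2}$ steps.

Discard a node of $V$ the first time it ends an epoch $i$ in a component of size at most $K_i/2$. A surviving node starts epoch $i$ in a component of size at least $K_i/4$. By Lemma~\ref{l:sweep}, the expected fraction discarded in that epoch is at most
\[
K_i/N+C\eta_i^{-1/2}K_i^{-1/4}\le C\eta_i^2 .
\]
Each doubling of the cap contains $O(1/\eta_i)$ epochs, and the values of $\eta_i$ at successive doublings sum to $O(\eta)$. So the set $V'$ of nodes not discarded by step $U_{K'}$ has the required size.

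During epoch $i$ the nodes of $V'$ lie in components of size at least $(1/2-C\eta_i)k_u$, which gives (a). If two such components merge, their total size is at most $k_u$, so their phases move by $O(\eta_i)$. A node takes part in $O(1)$ such mergers per doubling of the cap. These mergers contribute $O(\eta N)$ to (b).

If a component of size $s$ meeting $V'$ absorbs one of size $d$ that misses $V'$, the contribution is at most $s\log_2(1+d/s)\le d/\ln2$. No node is absorbed in this way twice, so these contributions sum to at most $J_u/\ln2$.
\end{proof}

Let $\Phi_u$ be the measure that puts mass $1/N$ at the phase of each node in a component of size at least $k_u/4$. By a \emph{critical window} we mean the steps $u\le(\tau_c+\Delta_N)N$, for any sequence $\Delta_N\downarrow0$.

Start Lemma~\ref{l:phase} at one of the times $\tau$ given by Lemma~\ref{l:mass}, so that $|V|/N$ is close to $m$. By (D), at most $(m+\xi)N$ nodes lie in components larger than $L$ during a window. Thus $J_u/N$ is small, and so is the mass of $\Phi_u$ outside $V'$. It follows that $\Phi_u$ stays close, in the bounded Lipschitz metric, to the deterministic measure
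\[
\sum_{s>K/2}\rho_s(\tau)\,\delta_{\log_2s}.
\]
The errors vanish as $\tau\uparrow\tau_c$ and $K'/N\to0$. These measures therefore form a Cauchy sequence. We define $\mu_\alpha$ as its limit, which has mass $m$. We have proved the following.

\smallskip\noindent
(P) For every $\xi>0$ there are $K$ and $\delta>0$ such that, with probability at least $1-\xi$ for large $N$, $\Phi_u$ is within $\xi$ of $\mu_\alpha$ at all steps of the window with $U_K\le u\le U_{\delta N}$.

\section{Critical and supercritical transitions}\label{s:crit}

\subsection*{The budget of rejections}

Equation~\eqref{eq:floor} limits how long large components can be kept apart.

\begin{lemma}\label{l:budget}
Let $T\le(\tau_c+1)N$ be a stopping time with $t_T-\alpha T\le\zeta N$. At step $T$ take a family of at most $\zeta N$ components of total size at least $0.95mN$, and follow its members as they grow and merge. Let $\Pi$ be the probability that an edge joins two different members. Fix $\Delta\le1$. Whp, if during the next $2\Delta N$ steps no member exceeds $0.75mN$ and mergers between members lower $\Pi$ by at most $\Lambda$ in total, then
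\begin{equation}
\Pi_T-\Lambda+c\Delta\le1-\alpha+\zeta/\Delta+o(1). \label{eq:budget}
\end{equation}
The constant $c>0$ is locally uniform in $\alpha$.
\end{lemma}

\begin{proof}
All but $\zeta N$ of the edges between different members are rejected. Isolated nodes have density at least $e^{-2(\tau_c+2)}-o(1)$ during the first $\Delta N$ steps. So whp at least $c\Delta N$ of these steps sample an edge from an isolated node to a member. Each such edge is either rejected or raises $\Pi$ by at least $0.4m/N$ for the remaining $\Delta N$ steps.

By Azuma's inequality, the number of rejections is thus at least
\[
2\Delta N(\Pi_T-\Lambda)+c\Delta^2N-\zeta N-o(N).
\]
By Eq.~\eqref{eq:floor} it is at most $2\Delta N(1-\alpha)+\zeta N$.
\end{proof}

We first deduce continuity in $\alpha$. Take $T=U_K$ and the family of components larger than $R$. For $K\gg R\gg1$, $\zeta$ is arbitrarily small, and $\Pi_T$ is at least $m^2\ge1-\alpha$ up to an arbitrarily small error. While the cap is at most $\delta N$ we have $\Lambda\le\sum_iC_i^2\le\delta$. For $\delta<c\Delta/2$, Eq.~\eqref{eq:budget} then forces $U_{\delta N}\le(\tau_c+2\Delta)N$ whp.

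Now let $\alpha_n\to\alpha$. Choose $N_n$ so large that the process with parameter $\alpha_n$ follows Eq.~\eqref{eq:ode}, with cap $o(N_n)$, until within $1/n$ of $\tau_c(\alpha_n)$. The bound just proved gives $\limsup\tau_c(\alpha_n)\le\tau_c(\alpha)$. The opposite inequality holds because $\tau_c$ is a supremum of continuous functions. We may also arrange that $\Phi_u$ is within $1/n$ of $\mu_{\alpha_n}$ at that late time. This time lies in a critical window for $\alpha$, so (P) gives $\mu_{\alpha_n}\to\mu_\alpha$.

\subsection*{The cascade of mergers}

We say that the graph is \emph{at level $i$} if $(C_1,\dots,C_i)=(x_i,\dots,x_{2i-1})+o(1)$ and $C_{i+1}=o(1)$.

\begin{lemma}\label{l:cascade}
Fix $\delta_0>0$. Whp, at every step of a critical window with $k_u\ge\delta_0N$, the graph is at some level $i$ and
\[
x_i-o(1)\le k_u/N\le x_{i-1}+o(1).
\]
The level changes only from $i+1$ to $i$, by a single merger, at which $k_u/N=x_i+o(1)$.
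\end{lemma}

\begin{proof}
We work on the event that the cap reaches $\delta_0N$ in the window. Let $\delta_N\to0$ slowly. By (P), the components of size at least $\delta_NN/4$ at step $U_{\delta_NN}$ contain $(m+o(1))N$ nodes. Call a component \emph{heavy} if it contains one of them. By (D), heavy components gain only $o(N)$ other nodes during the window, and all other components have size $o(N)$.

Fix $\delta\ll\delta_0$ and $\xi>0$. Whp, from step $U_{\delta N}$ on, no two heavy components have total size below $k_u-\xi N$. Otherwise, by Eq.~\eqref{eq:clock}, an edge between two of the original components was admissible in each of the previous $N^{1/4}$ steps and was never sampled. For a given pair and step this has probability at most $\exp(-c\delta_N^2N^{1/4})$, and a union bound applies.

Hence there are $O(1/\delta)$ heavy components at step $U_{\delta N}$. Up to errors $o(N)$, each later merger among them joins the two smallest, and it occurs when the cap reaches their total size.

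After one application of this rule the fractional sizes lie within a factor of two of each other. Label them $w_M\ge\dots\ge w_{2M-1}\ge w_M/2$. Further mergers produce $w_n=w_{2n}+w_{2n+1}$ for $n=M-1,M-2,\dots$. For the measure
\[
\nu=\sum_{n=M}^{2M-1}w_n\,\delta_{\theta+\log_2w_n},
\]
Eq.~\eqref{eq:x} gives $y(z)=w_{\lfloor z\rfloor}$ on $[M,2M)$. So $w_n=x_n(\nu)$ for all $n<2M$. The first merger moved mass $O(\delta)$, so by (P), $\nu\to\mu_\alpha$ in probability as $N\to\infty$ and then $\delta\to0$. Only levels $i=O(1/\delta_0)$ are involved, and the lemma follows from the continuity of $x_n$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}

\emph{Birth of the giants.} Suppose $a_{j+1}<\alpha$. Apply Lemma~\ref{l:budget} to the components larger than $R$ at step $U_K$. Let $R$, $K$ and $1/\Delta$ tend to infinity slowly, with $\zeta/\Delta\to0$. If level $j$ is not reached in the resulting window, Lemma~\ref{l:cascade} gives $\Lambda\le q_{j+1}+o(1)$, and every member has size at most $(2m/3+o(1))N$. Equation~\eqref{eq:budget} becomes $m^2-q_{j+1}\le1-\alpha+o(1)$, contradicting $a_{j+1}<\alpha$.

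So level $j$ is entered at a step $T^*=(\tau_c+o(1))N$, at density $p_c+o(1)$. Lemma~\ref{l:cascade} gives the jumps of $C_1$. This argument used only $a_{j+1}<\alpha$.

\emph{Coexistence.} Suppose also that $\alpha<a_j$ and $x_j<x_{j-1}$. Choose $x_j<\kappa_1<\kappa_2<x_{j-1}$ and a small $\xi$. By (D), for $\Delta N$ steps after $T^*$ at most $(m+\xi)N$ nodes lie in components larger than $L$. While the cap is in $(\kappa_1N,\kappa_2N]$, no two giants can merge, and each is smaller than $\kappa_1N-L$. An edge is then admissible if it lies inside a giant or has an end in a component of size at most $L$. This has probability at least $a_j-3\xi>\alpha$.

By Eqs.~\eqref{eq:clock} and \eqref{eq:starve}, crossing this range of caps requires at least $cN^{1/2}$ consecutive steps with acceptance frequency at most $\alpha+o(1)$. By Azuma's inequality this has probability $o(1)$. The cap therefore stays below $\kappa_2N$, and the giants stay distinct, until density $p_c+\alpha\Delta-o(1)$. This proves (i).

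\emph{Stability.} We use the following fact.

\smallskip\noindent
(F) If $\sum_iC_i^2\ge\alpha+c$ at a stopping time $T=O(N)$, then whp the cap is constant after step $T+N^{2/3}$. No two components that were macroscopic at $T$ merge after step $T+2N^{2/3}$.
\smallskip

Internal edges are always accepted, so whp $t_u-\alpha u\ge c(u-T)/2$ for all $u\ge T+N^{2/3}$. This exceeds $1+(g(k_u)-\alpha)u=O(uN^{-1/2})$, and the cap cannot rise. Under a constant cap, an edge between two given components is admissible only during an initial period. If that period lasts $N^{2/3}$ steps, they merge within it whp. This proves (F). Applying it at $T^*$, with $\kappa_2$ arbitrarily close to $x_j$, proves (ii).

\emph{Instability.} As long as no two giants merge, $\sum_iC_i^2\le b_j+o(1)$, since the sum is largest when all the dust joins the largest giant. At $T^*$ there are at most $(1-p_c+o(1))N$ components. In $n=O(N)$ further steps, the number of accepted edges is thus at most
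\[
(1-p_c)N+b_jn+o(N).
\]
By Eq.~\eqref{eq:floor} it is at least $\alpha n-o(N)$. Hence $n\le(1-p_c)N/(\alpha-b_j)+o(N)$. Substituting this in the first bound gives (iii). \qed

\section{Phase Diagram of the BFW Model}

Theorem~\ref{t:limits}(i) is proved in Appendices~\ref{app:one} and \ref{app:zero}. With it we can locate the regimes.

\subsection*{Proof of Theorem~\ref{t:unstable}}

The entries of level $j$ have sum $m$ and lie within a factor of two of each other. The Cauchy-Schwarz and Kantorovich inequalities give
\begin{equation}
m^2/j\le q_j\le9m^2/(8j). \label{eq:q}
\end{equation}
Thus $a_j>\alpha$ for $\alpha\le1/j$. For $\alpha$ near one, Theorem~\ref{t:limits}(i) gives
\[
a_j\le a_2=1-2x_2x_3\le1-4m^2/9<\alpha .
\]
By continuity the smallest root $\alpha^*$ exists. Just below it we have $a_{j+1}<\alpha<a_j$ and no tie, so Theorem~\ref{t:main}(i) applies.

Apply Lemma~\ref{l:budget} to the $j$ giants at $T^*$. Here $\zeta=o(1)$, $\Pi_{T^*}=1-a_j+o(1)$, and $\Lambda=0$ until two giants merge. Take $\Delta=2(a_j-\alpha)/c$. By (D) near $\alpha^*$, the total mass of large components exceeds $m$ by at most $\xi$ during the next $2\Delta N$ steps, where $\xi\to0$ as $\alpha\uparrow\alpha^*$. The size condition of the lemma thus holds, and Eq.~\eqref{eq:budget} forces a merger within these steps. Before it $C_1\le x_j+\xi+o(1)$, and after it $C_1\ge x_{j-1}-o(1)$.

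For $j=2$ the jump equals the size of the smaller giant, which is at least $x_3-o(1)$. The jumps between $T^*$ and the merger are at most $\xi+o(1)$. By Eq.~\eqref{eq:tree}, those at $p_c$ are $x_2-x_3\le x_3$ and, for $n\ge3$, $x_n-x_{n+1}\le x_3/2$. If $x_2-x_3=x_3$, the smaller giant lies well below the cap. It then absorbs at least $cN$ isolated nodes during the period of coexistence. In every case the supercritical jump is strictly the larger. \qed

\subsection*{Proof of Theorem~\ref{t:limits}(ii) and (iii)}

For small $\alpha$ we have $1-m^2\le2\eps\ll\alpha^2$. There is therefore a unique $j$ with $a_{j+1}<\alpha\le a_j$, and $j=O(1/\alpha)$ by Eq.~\eqref{eq:q}. Level $j$ is reached at $p_c$. If $\alpha<q_j$, then (F) excludes mergers above $p_c$. Otherwise $0\le\alpha-q_j\le2\eps$.

Each giant has size at least $m/(2j-1)$. A single merger thus raises $\sum_iC_i^2$ by at least $c\alpha^2\gg\eps$, after which (F) applies. This proves (ii).

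For large $j$, Eq.~\eqref{eq:q} shows that $q_j-\alpha$ is positive at $\alpha=0.9/j$ and negative at $\alpha=1.2/j$. On this range
\[
q_j-q_{j+1}=2x_{2j}x_{2j+1}\gg\eps,
\]
so $a_{j+1}<q_j$. Just below the first root of $q_j=\alpha$ we have $a_{j+1}<\alpha<q_j$, which gives a stable interval.

Next put $d_j=q_j+2\eps x_{j-1}+\eps^2$, so that $b_j\le d_j<a_j$. Let $\alpha^\circ$ be the first root of $d_j=\alpha$ in the same range. Just below it, $a_{j+1}<\alpha<d_j$. If there is no tie at level $j$ at $\alpha^\circ$, then also $\alpha>b_j$, and Theorem~\ref{t:main} gives instability whp. Appendix~\ref{app:tie} treats the case of a tie. \qed

\subsection*{Comparison with published simulations}

In the notation of Ref.~\cite{Source}, the upper boundary $\alpha'_{j-1}$ of an unstable regime corresponds to $a_j=\alpha$. The lower boundary $\alpha_{j-1}$ lies where $q_j\le\alpha\le b_j$. For small $\alpha$, the gap $b_j-q_j$ is only a fraction $O(\alpha)$ of $a_j-q_j$.

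If the profile is uniform, Eq.~\eqref{eq:x} gives $y(z)=m/(z\ln2)$ and
\begin{equation}
x_n=m\log_2(1+1/n). \label{eq:benford}
\end{equation}
These are Benford's weights, which also occur as the interval lengths in a construction of de Bruijn and Erd\H{o}s~\cite{dBE}. We do not claim that $\mu_\alpha$ is exactly uniform, and no proof above uses Eq.~\eqref{eq:benford}. It is nevertheless very accurate.

For $\alpha=1/5$ and $N=10^6$, Ref.~\cite{Zhang} reports the sizes $0.2631$, $0.2223$, $0.1926$, $0.1699$ and $0.1519$. Equation~\eqref{eq:benford} with $m=1$ gives $0.2630$, $0.2224$, $0.1926$, $0.1699$ and $0.1520$. As $\eps\to0$, both boundaries of a regime approach
\[
Q_j=\sum_{n=j}^{2j-1}[\log_2(1+1/n)]^2 .
\]
Table~\ref{tab} shows that $Q_j$ lies in each of the four unstable regimes measured in Ref.~\cite{Source}.

\begin{table}[h]
\caption{\label{tab}{\bf Location of the unstable regimes.} The last two columns are the simulation results of Ref.~\cite{Source}.}
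\begin{ruledtabular}
\begin{tabular}{cccc}
$j$ & $Q_j$ & $\alpha_{j-1}$ & $\alpha'_{j-1}$\\
\hline
2 & 0.5144 & 0.511(3) & 0.551(1)\\
3 & 0.3451 & 0.343(1) & 0.352(1)\\
4 & 0.2594 & 0.259(1) & 0.261(1)\\
5 & 0.2077 & 0.206(1) & 0.208(1)
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Summary and Discussions}

We have proved that the BFW model has unstable supercritical discontinuous transitions, that they can carry the largest jump of the order parameter, and that they alternate with stable regimes infinitely often. The mechanism is a temporary supply of acceptable edges. At the threshold, edges that touch the dust lift the acceptance probability from $q_j$ to $a_j$, and this can halt the cascade of mergers. The dust supplies only $(1-p_c)N$ mergers in all. If internal edges cannot sustain the fraction $\alpha$ afterwards, the cascade resumes. The exponentially small amount of dust accounts for the narrowness of the unstable regimes at small $\alpha$.

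Several questions remain open. We have not computed $\mu_\alpha$, so our intervals of $\alpha$ may depend on $\theta$; the data suggest that any such dependence is weak. We have not excluded atoms of $\mu_\alpha$, which is why Theorem~\ref{t:limits}(iii) gives a positive probability rather than a probability tending to one. Theorem~\ref{t:main} does not decide the range $q_j\le\alpha\le b_j$. Nor does it cover the borderline case $m^2=1-\alpha$, which we exclude only near $\alpha=0$ and $\alpha=1$. Finally, our results concern the giants born at $p_c$, and not those that can grow later out of the dust~\cite{Super}.

\appendix

\section{Algorithm of the BFW model}\label{app:alg}

At step $u$ the two ends of an edge are chosen independently and uniformly. Loops and repeated edges are allowed, as in Ref.~\cite{CD}. While the edge is inadmissible and $t_{u-1}/u<g(k)$, the cap $k$ is increased by one. The edge is then accepted if it is admissible and rejected otherwise. An edge inside a component is always admissible.

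\section{The limit $\alpha\to1$}\label{app:one}

Put $\gamma=1-\alpha$. The accepted graph is a subgraph of the ER graph of all sampled edges. We use three standard facts about that graph at time $\tau$~\cite{Bollobas}.
\begin{itemize}
\item The limiting mass in components larger than $s$ is at most $C[s^{-1/2}+(2\tau-1)_+]$.
\item For $2\tau<1$ this mass is at most $Ce^{-c(1-2\tau)^2s}$.
\item The number of components per node is $1-\tau+e(\tau)$, where $e$ is nondecreasing and $e(\tau)\ge c(2\tau-1)^3$ for $1/2\le\tau\le1$.
\end{itemize}
Comparing numbers of components gives $e(\tau_c)\le\tau_c-p_c=\gamma\tau_c$. Hence $\tau_c\le1/2+C\gamma^{1/3}$, and up to $\tau_c$
\begin{equation}
\sum_{d>s}\rho_d\le C(s^{-1/2}+\gamma^{1/3}). \label{eq:tail}
\end{equation}
In particular $m\le C\gamma^{1/3}$.

Let $K=2\lceil2\gamma^{-2}\rceil$. By Eq.~\eqref{eq:end}, $r(\tau_{K/2})\ge\gamma/2$, so a mass at least $\gamma/4$ then lies in components larger than $K/4$. The exponential bound forces $\tau_{K/2}\ge1/2-\gamma^{1/3}$. Thus $S=\tau_c-\tau_{K/2}\le C\gamma^{1/3}$. Let $M$ be the mass in components larger than $K/4$ at $\tau_{2K}$, and let $\langle\cdot\rangle$ denote the average over $K<k\le2K$. We bound $\langle r(\tau_k)\rangle$ from both sides.

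By Eq.~\eqref{eq:end}, the rejections in stage $k$ amount to at least $[g(k-1)-g(k)]\tau_{k-1}\ge c\gamma^3$ per node. They amount to at most $r(\tau_k)(\tau_k-\tau_{k-1})$. The Cauchy-Schwarz inequality gives
\begin{equation}
\langle r(\tau_k)\rangle\ge cK\gamma^3/S\ge c\gamma^{2/3}. \label{eq:rlow}
\end{equation}

Let $A=\gamma^{-2/3}$ and $R\le2A$, and recall $B_R(k)$ from Lemma~\ref{l:mass}. Assign each component counted in $B_R(k)$ to the first merger in its history that produced a size above $k-R$. Suppose this merger occurred in stage $k'$ and had parts $s\ge d$. Then $s>K/4$, and
\[
s\le k-R<s+d\le k'\le k .
\]
A given merger is therefore assigned to at most $\min(d,R)$ values of $k$. Such mergers with smaller part $d$ occur at rate at most $2M\rho_d$. By Eq.~\eqref{eq:tail}, $\sum_d\rho_d\min(d,R)\le CR^{1/2}$. Hence
\[
\langle B_R(k)\rangle\le CMSR^{1/2}.
\]

Now split the rejected pairs according to the size of the smaller component, using dyadic ranges up to $A$. Equation~\eqref{eq:tail} gives
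\[
r(\tau_k)\le C\sum_{2^i\le2A}2^{-i/2}B_{2^i}(k)+CM\gamma^{1/3}.
\]
So $\langle r(\tau_k)\rangle\le CM\gamma^{1/3}\ln(1/\gamma)$. With Eq.~\eqref{eq:rlow} this yields $M\ge c\gamma^{1/3}/\ln(1/\gamma)$.

Finally, apply Lemma~\ref{l:sweep} between $U_{2^iK}$ and $U_{2^{i+1}K}$ for $i=1,2,\dots$, with $L=2^{i-3}K$. The mass that fails to keep up with the cap in the $i$th round is $O((2^iK)^{-1/4})$. Therefore $m\ge M-C\gamma^{1/2}$, and
\[
c\gamma^{1/3}/\ln(1/\gamma)\le m\le C\gamma^{1/3}.
\]

\section{The limit $\alpha\to0$}\label{app:zero}

We already have $\eps\ge e^{-2\tau_c}\ge e^{-2/\alpha}$. For the upper bound, fix a small $\xi$, then a large $K_1$, and let $\alpha\to0$. Put $\omega_k=1/g(k)-1/g(k-1)$. By Eq.~\eqref{eq:end}, stage $k$ lasts at least $p(\tau_{k-1})\omega_k$. Solving stage 2 gives $\tau_2\ge p(\tau_2)=[1-g(2)]/2\ge1/8$. Hence $\tau_{2K_1}-\tau_{K_1}\ge cK_1^{1/2}$.

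By Eq.~\eqref{eq:Y}, at some time in a stage $K\in(K_1,2K_1]$ we have $Y_1\le CK_1^{-1/4}$. From then on $p\ge1-\xi$. Start Lemma~\ref{l:phase} at that time. Its constants do not depend on $\alpha$, and $J_u\le N-|V'|$. By Markov's inequality, up to any fixed later stage, all but an expected fraction $\xi$ of the nodes lie in $V'$ and keep their phase within $\xi$ of its initial value.

In stage $k$, the component of such a node has size in $(\xi k,(1-\xi)k]$ unless $\log_2k$ is within $3\xi$ of the node's initial phase. The exceptional stages form a fraction $O(\xi)$ of each dyadic range, and $\omega_k$ varies by a bounded factor in such a range. Let $F(\tau)$ be the mass in components of size in $(\xi k,(1-\xi)k]$. For every $k\ge K$ we obtain
\[
\int_{\tau_k}^{\tau_c}F\,d\tau\ge(1-C\xi)\Big(\frac1\alpha-\frac1{g(k)}\Big).
\]

Define
\[
\lambda(\tau)=2(1-\xi)\int_\tau^{\tau_c}F\,d\tau',\qquad G=\sum_s\rho_se^{-s\lambda}.
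\]
In stage $k>K$ the previous bound gives $\lambda\ge(2k)^{-1/2}/\alpha$. Equation~\eqref{eq:ode} gives
\[
\dot G=2\sum_ss\rho_se^{-s\lambda}\Big[(1-\xi)F-\sum_{d\le k-s}\rho_d(1-e^{-d\lambda})\Big].
\]
Choose $K_1$ with $\xi\sqrt{K_1/2}\ge4$. Then $e^{-d\lambda}\le\xi$ for $d>\xi k$, so the bracket is nonpositive for $s\le\xi k$. The other terms give
\[
\dot G\le2k\exp\big(-\xi\sqrt{k/2}/\alpha\big)\le C_\xi e^{-3/\alpha}.
\]
Since $\lambda\to0$ at $\tau_c\le1/\alpha$, Fatou's lemma yields
\[
\eps\le e^{-\lambda(\tau_K)}+C_\xi\alpha^{-1}e^{-3/\alpha}\le C_\xi e^{-(2-C\xi)/\alpha}.
\]
As $\xi$ is arbitrary, this completes the proof of Theorem~\ref{t:limits}(i).

\section{Instability at a tie}\label{app:tie}

Suppose $x_{j-1}=x_j$ at $\alpha^\circ$. There $b_j=d_j=\alpha^\circ$, and $x_{2j-2}=x_{2j-1}=x_j/2$. Take $\alpha$ slightly below $\alpha^\circ$, so that $a_{j+1}<\alpha<d_j$.

\emph{The giants coexist with positive probability.} Choose $\delta<x_{j+1}$ different from every $x_n$. At step $U_{\delta N}$ the graph is whp at a fixed level $i>j$. Follow its $i$ giants, and let $\sigma$ be the number of nodes in the two smallest. Initially $k<\sigma$.

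Call a step \emph{decisive} if an edge between the two smallest giants would be accepted at that step. At other steps the cap stays below $\sigma$ and no giants merge. At a decisive step such an edge is sampled with probability at least $c$. In that case the cap becomes exactly $\sigma$, and the new value of $\sigma$ is at least the old one. Level $j$ is whp reached at $p_c$. So with probability at least $c^{i-j}-o(1)$ it is reached with $k\le\sigma$.

With probability at least $c^R$, each of the next $R\ge j$ edges joins an isolated node to the currently smallest giant. Afterwards $k<\sigma$, and by Eq.~\eqref{eq:floor} the surplus $D=t_u-g(k)u$ is at least $(1-g(k))R$. The cap cannot rise while $D\ge1$.

During the next $\Delta N$ steps, three kinds of edges are admissible: those inside a giant, those between components of size at most $L$, and those from such a component to one of the two smallest giants. By (D) their total probability is at least $d_j-O(\xi)>\alpha$. Thus $D$ has bounded increments and positive drift. For large $R$ it stays above one with probability at least $1/2$, and then the $j$ giants coexist over a positive range of $p$.

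\emph{They merge later whp.} While the giants are distinct, $\sum_iC_i^2$ is bounded by a strictly convex function of the shares of dust that they have absorbed. This function attains $b_j$ only when one giant of size $x_j$ has absorbed all the dust.

Near such a configuration the cap is at least about $(x_j+\eps)N$, while the two smallest giants can never hold much more than $x_jN$ nodes together. They then merge within $N^{1/4}$ steps whp. Away from these configurations, compactness gives $\sum_iC_i^2\le b_j-c$, uniformly for $\alpha$ near $\alpha^\circ$. Since $b_j-c<\alpha$ there, the counting argument for Theorem~\ref{t:main}(iii) forces a merger at bounded density. This completes the proof of Theorem~\ref{t:limits}(iii).

\end{document}
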